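\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\tp}{{}^t\!}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of Hayashida's formula]{A short proof of Hayashida's formula for a Dirichlet series attached to the Ikeda lift of half-integral weight}
\author{Claude}
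\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hayashida's explicit formula for the Dirichlet series formed from the Petersson norms of the Fourier-Jacobi coefficients of an Ikeda lift of half-integral weight. The translates of an Ikeda lift by the $p$-neighbours of the standard symplectic lattice satisfy a finite Poisson summation formula, because a Lagrangian subspace modulo $p$ is its own orthogonal complement. Three cases of this formula give a linear recursion for the norms. All primes, including $2$, are treated alike.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper gives an elementary proof of a formula of Hayashida \cite{Ha} for a Rankin-Selberg type Dirichlet series of half-integral weight.

Fix a positive integer $n$ and an even integer $k>2n+1$. Take a cuspidal Hecke eigenform $g$ of weight $k-n+\frac12$ in the Kohnen plus-space, and write $f$ for the normalized eigenform of weight $2k-2n$ attached to it by the Shimura correspondence. The $p$-th Fourier coefficient of $f$ is a real number
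\[
 a_f(p)=(\alpha_p+\alpha_p^{-1})\,p^{k-n-\frac12},
\]
and we put
\[
 L(s,f,Ad):=\prod_p\left\{(1-p^{-s})(1-\alpha_p^2p^{-s})(1-\alpha_p^{-2}p^{-s})\right\}^{-1}.
\]
The Ikeda lift $F$ of $g$ is a Siegel cusp form of weight $k$ and degree $2n$. The Dirichlet series formed from the norms of its Fourier-Jacobi coefficients was computed by Kohnen and Skoruppa \cite{KoSk} for $n=1$, and by Katsurada and Kawamura \cite{KaKa} for all $n$.

The Eichler-Zagier-Ibukiyama correspondence turns the first Fourier-Jacobi coefficient of $F$ into a cusp form $G$ of weight $k-\frac12$ and degree $2n-1$. We write $\phi_m$ for the $m$-th Fourier-Jacobi coefficient of $G$. The definitions of $\langle\phi_m,\phi_m\rangle$ and of $G$ are recalled in \S\ref{ss:petersson} and \S\ref{s:ikeda}. We shall prove the following result.

\begin{theorem}[{Hayashida \cite[Theorem 1.1]{Ha}}]\label{th:main}
If $\mathrm{Re}(s)$ is large enough, then
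\begin{align*}
 &\sum_{\substack{m>0\\ -m\equiv 0,1\bmod 4}}
 \frac{\langle\phi_m,\phi_m\rangle}{m^{s+k-n-\frac12}}
 =\zeta(2s-2n+2)\,\zeta(4s)^{-1}L(2s,f,Ad)\\
 &\quad\times\sum_{D_0}\frac{\langle\phi_{|D_0|},\phi_{|D_0|}\rangle}{|D_0|^{s+k-n-\frac12}}
 \prod_{p\nmid D_0}\left\{1+p^{-2s-1}
 -\frac{\left(\frac{D_0}{p}\right)(1+p^{2n-2})\,p^{-k+1}a_f(p)}{1+p^{2s}}\right\},
\end{align*}
the last sum being taken over the negative fundamental discriminants $D_0$.
\end{theorem}

The proof in \cite{Ha}, which is the only earlier one known to us, rests on the generalized Maass relation of \cite[Theorem 8.2]{Ha16}. Most of the seventy pages of \cite{Ha16} are devoted to that relation. The proof also uses an algebra of index-shift maps, their adjoints, and B\"ocherer's expansion \cite{Bo} in Jacobi-Eisenstein series.

We replace these ingredients by a single identity, Proposition~\ref{prop:poisson}, which is proved by counting dimensions over $\Z/p\Z$. Apart from the basic theory of Jacobi forms needed to define $G$, we quote only Ikeda's theorem and the Fourier expansion of the Siegel-Eisenstein series (Theorem~\ref{th:ikeda}). No formula for the Siegel series is needed.

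Several ideas come from earlier work. The plan of combining a Maass relation with adjointness goes back to \cite{KoSk}, and the two parts of Proposition~\ref{prop:gram} play the roles of Lemma 8.1 and of \S\S4 and 6 in \cite{Ha}. The passage from Eisenstein series of varying weight to $F$ is Ikeda's method \cite{Ik}. Maass relations of higher degree were found by Yamazaki \cite{Ya} and Hayashida \cite{Ha13,Ha16}, and Heim \cite{He} expressed the relation in degree two as a symmetry between two Hecke operators. Proposition~\ref{prop:poisson} belongs to this family, although we have not seen it stated in this form. Our neighbours are the symplectic analogues of Kneser's \cite{Kn}.

The sections are arranged as follows. Lattices and inner products are set up in \S\ref{s:notation}. In \S\ref{s:ikeda} we recall $F$ and $G$ and express $\langle\phi_m,\phi_m\rangle$ through $F$. The summation formula is proved in \S\ref{s:maass} and applied to Fourier-Jacobi coefficients in \S\ref{s:relations}. In \S\ref{s:proof} we solve the resulting recursion and obtain Theorem~\ref{th:main}.

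\section{Notation and definitions}\label{s:notation}

We put $r:=2n-2$, $A[B]:=\tp BAB$ and $e(A):=\exp(2\pi\sqrt{-1}\,\tr A)$. The letters $p$ and $\ell$ stand for primes, and $\left(\frac{*}{p}\right)$ is the Kronecker symbol. The group $\Sp_j$ consists of matrices of size $2j$ and acts on the Siegel upper half space $\HH_j$. For $\gamma=\smat ABCD$ and a function $H$ of weight $\kappa$ we put $(H|\gamma)(Z):=\det(CZ+D)^{-\kappa}H(\gamma Z)$.

\subsection{Self-dual lattices}
The group $\Sp_{2n}(\Q)$ acts from the right on the row vectors $V:=\Q^{4n}$ and preserves the alternating form $(x,x'):=x\smat{0}{1_{2n}}{-1_{2n}}{0}\,\tp x'$. Put $L:=\Z^{4n}$. We write $\xi_1,\xi_2,\eta_1,\eta_2$ for the standard basis vectors numbered $2n-1$, $2n$, $4n-1$, $4n$, so that $(\xi_i,\eta_j)=\delta_{ij}$. The lattice spanned by the other $2r$ basis vectors is called $W$.

Every self-dual lattice $\Lambda\subset V$ is of the form $L\gamma$ with $\gamma\in\Sp_{2n}(\Q)$. For a modular form $H$ on $\Sp_{2n}(\Z)$, the translate
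\[
 H_\Lambda:=H|\gamma
\]
depends only on $\Lambda$, and $H_\Lambda|\gamma'=H_{\Lambda\gamma'}$.

For $u\in V$ and $t\in\Q$, let $\sigma_u(t)\in\Sp_{2n}(\Q)$ be the transvection $x\mapsto x+t(x,u)u$. A self-dual lattice containing $u$ is stable under $\sigma_u(1)$.

\subsection{Neighbours}
Fix a prime $p$. For $u\in L\setminus pL$ we put
\[
 L_u:=\{x\in L\mid (x,u)\in p\Z\},\qquad \Lambda(u):=L_u+\Z p^{-1}u .
\]
Choose $u'\in L$ with $(u,u')\equiv1\bmod p$. Then $(L+\Z p^{-1}u)/L_u$ is a plane over $\Z/p\Z$ with basis $p^{-1}u$, $u'$. Its $p+1$ lines give $p+1$ lattices. Each is self-dual, because the form is integral on it and its covolume is that of $L$. One of them is $L$, and we denote the set of the other $p$ by $\cN(u)$. This set depends only on the line spanned by $u$ in $L/pL$.

Since $\sigma_u(t/p)$ preserves $L_u$ for $t\in\Z$, listing the lines in two ways gives
\begin{equation}\label{eq:neighbours}
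\begin{split}
 \cN(u)&=\{\Lambda(u+tpu')\mid 0\le t<p\}\\
 &=\{\Lambda(u)\}\cup\{L\sigma_u(t/p)\mid 0<t<p\}.
\end{split}
\end{equation}
We also note that $\Lambda(u)\gamma=\Lambda(u\gamma)$ for $\gamma\in\Sp_{2n}(\Z)$.

\subsection{Petersson inner products}\label{ss:petersson}
For $(\tau,z)\in\HH_r\times\C^{(r,j)}$, where $j=1$ or $2$, we write $v=\im\tau$ and $y=\im z$. Suppose that a bounded continuous function on this space is invariant under a subgroup of finite index in the integral Jacobi group. We denote by $\Av$ its average over a fundamental domain, with respect to $\det(v)^{-r-j-1}$ times Lebesgue measure. If $r=0$, the space is a point and $\Av$ is the value there.

The average does not depend on the subgroup. Hence it is unchanged by any substitution which multiplies the measure by a constant and conjugates the integral Jacobi group to a commensurable group. This applies to the rational Jacobi group, to $z\mapsto zA$ with $A\in\GL_j(\Q)$, and to $(\tau,z)\mapsto(4\tau,4z)$.

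With $j=1$ we put
\[
 \langle\phi_m,\phi_m\rangle:=\Av\left(|\phi_m|^2\det(v)^{k-\frac12}e^{-4\pi m v^{-1}[y]}\right).
\]
The normalization in \cite{Ha} differs by a positive factor depending only on $n$, which does not affect Theorem~\ref{th:main}.

Now write $Z=\smat{\tau}{z}{\tp z}{\omega}\in\HH_{2n}$ with $\omega\in\HH_2$, and let $S$ be a positive definite half-integral matrix of size $2$. Let $H$ be a cusp form of weight $k$ on a congruence subgroup of $\Sp_{2n}(\Z)$. Its \emph{$S$-part}
\[
 H^S=\psi(\tau,z)\,e(S\omega)
\]
is the sum of those terms of its Fourier series whose index has lower right block $S$. Here $\psi$ is a Jacobi cusp form of index $S$. On the space of all such $S$-parts we use the Hermitian form
\[
 \langle H_1^S,H_2^S\rangle:=\Av\left(\psi_1\overline{\psi_2}\det(v)^ke^{-4\pi\tr(Sv^{-1}[y])}\right).
\]

The rational Jacobi group is $J:=\{\gamma\in\Sp_{2n}(\Q)\mid \eta_1\gamma=\eta_1,\ \eta_2\gamma=\eta_2\}$, and we put $J_\Z:=J\cap\Sp_{2n}(\Z)$. An element $\gamma\in J$ commutes with the translations of $\omega$, so $(H|\gamma)^S=H^S|\gamma$. Replacing both $H_i$ by $H_i|\gamma$ changes the function under $\Av$ only by the substitution $\gamma$. This is the usual invariance of the Petersson integrand (cf.\ \cite{Zi}). Thus \emph{$J$ acts unitarily on $S$-parts}.

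\section{Ikeda lift and Jacobi forms of half-integral weight}\label{s:ikeda}

In this section we recall $F$ and $G$, and we reduce the problem to integral weight.

For a positive definite rational symmetric matrix $T$ of size $2n$ we write $(-1)^n\det(2T)=D_Tf_T^2$, where $D_T$ is $1$ or a fundamental discriminant and $f_T$ is a positive rational number. If $T$ is half-integral, $\tilde F_\ell(T,X)$ denotes its normalized Siegel series \cite{Ik}. This is a non-zero Laurent polynomial which depends only on the $\GL_{2n}(\Z_\ell)$-class of $T$ and equals $1$ for $\ell\nmid f_T$. Let $c_g(N)$ be the Fourier coefficients of $g$.

\begin{theorem}[see Ikeda \cite{Ik}]\label{th:ikeda}
Let $T$ run over the positive definite half-integral matrices of size $2n$.
\begin{enumerate}
\item The numbers
\[
 c_g(|D_T|)\,f_T^{k-n-\frac12}\prod_\ell\tilde F_\ell(T,\alpha_\ell)
\]
are the Fourier coefficients of a cusp form $F$ of weight $k$ on $\Sp_{2n}(\Z)$.
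\item For large even $\kappa$, the $T$-th Fourier coefficient of the Siegel-Eisenstein series of weight $\kappa$ and degree $2n$ is
\[
 c_\kappa(D_T)\,f_T^{\kappa-n-\frac12}\prod_\ell\tilde F_\ell(T,\ell^{\kappa-n-\frac12}),
\]
where $c_\kappa(D_T)\ne0$ depends only on $n$, $\kappa$ and $D_T$.
\end{enumerate}
\end{theorem}

For a column vector $\mu\in\{0,1\}^j$ we put
\[
 \theta_\mu(\tau,z):=\sum_{R\in\Z^j,\ R\equiv\mu\bmod2}e\left(\tfrac14\tau[R]+\tp Rz\right).
\]
The first Fourier-Jacobi coefficient of $F$ has the theta decomposition $\sum_\mu h_\mu(\tau')\theta_\mu(\tau',z')$, with $\mu\in\{0,1\}^{2n-1}$ and $\tau'\in\HH_{2n-1}$. The $h_\mu$ are cusp forms of weight $k-\frac12$ with a common multiplier on a congruence subgroup, and
\begin{equation}\label{eq:translation}
 h_\mu(\tau'+B)=e\left(-\tfrac14B[\mu]\right)h_\mu(\tau')
\end{equation}
for integral symmetric $B$ (see \cite{EZ,Ib,Zi}). By definition,
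\[
 G(\tau')=\sum_\mu h_\mu(4\tau')=\sum_{m>0}\phi_m(\tau,z_1)\,e(m\omega_1),
 \qquad \tau'=\begin{pmatrix}\tau&z_1\\ \tp z_1&\omega_1\end{pmatrix}.
\]

The next lemma is a known comparison of norms (cf.\ \cite[\S5]{EZ} and \cite[Lemma 5.3]{Ha}). We include a proof.

\begin{lemma}\label{lem:norm}
There is a constant $C>0$, depending only on $n$ and $k$, such that
\[
 \langle F^S,F^S\rangle=C\langle\phi_m,\phi_m\rangle
\]
whenever $S=\smat{c}{b/2}{b/2}{1}$ with $b,c\in\Z$ and $m=4c-b^2>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:translation}, $e(m\omega_1/4)$ occurs in $h_\mu$ only if the last entry of $\mu$ is congruent to $b$ modulo $2$. For such $\mu$ we call its coefficient $h_{\lambda,m}(\tau,z_1)$, where $\lambda\in\{0,1\}^r$ consists of the other entries of $\mu$. Writing $z=(z_1,z_2)$ and comparing coefficients, we get
\begin{align*}
 \phi_m(\tau,z_1)&=\sum_\lambda h_{\lambda,m}(4\tau,4z_1),\\
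 F^S&=e(S\omega)\sum_\lambda h_{\lambda,m}(\tau,z_1)\,\theta_\lambda\left(\tau,z_2+\tfrac b2z_1\right).
\end{align*}
We have $\tr(Sv^{-1}[y])=\frac m4v^{-1}[y_1]+v^{-1}[y_2+\frac b2y_1]$. Integrating over the real part of $z_2$ and unfolding the sum over $R$, we find that the average of $\theta_\lambda(\tau,z_2)\overline{\theta_{\lambda'}(\tau,z_2)}e^{-4\pi v^{-1}[y_2]}$ over $\C^r/(\tau\Z^r+\Z^r)$ is
\[
 \delta_{\lambda\lambda'}\det(v)^{-1}\int_{\mathbb R^r}e^{-4\pi v^{-1}[y_2]}\,dy_2
 =\delta_{\lambda\lambda'}\,2^{-r}\det(v)^{-\frac12}.
\]
Hence, with $\Omega:=\det(v)^{k-\frac12}e^{-\pi mv^{-1}[y_1]}$,
\begin{align*}
 \langle F^S,F^S\rangle&=2^{-r}\sum_\lambda\Av\left(|h_{\lambda,m}|^2\,\Omega\right),\\
 \langle\phi_m,\phi_m\rangle&=4^{-r(k-\frac12)}\sum_{\lambda,\lambda'}\Av\left(h_{\lambda,m}\overline{h_{\lambda',m}}\,\Omega\right).
\end{align*}
If $\lambda_i\ne\lambda'_i$, then by \eqref{eq:translation} the substitution $\tau_{ii}\mapsto\tau_{ii}+1$ multiplies $h_{\lambda,m}\overline{h_{\lambda',m}}$ by $\pm\sqrt{-1}$. So the terms with $\lambda\ne\lambda'$ vanish.
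\end{proof}

\section{A Maass relation in the form of a summation formula}\label{s:maass}

We fix a prime $p$ and put
\[
 a:=\alpha_p+\alpha_p^{-1},\qquad \rho:=p^{n+\frac12},\qquad q:=p^{2n-2}.
\]
For $u\in L/pL$ we define
\[
 \cF(u):=\sum_{\Lambda\in\cN(u)}F_\Lambda\quad(u\ne0),\qquad \cF(0):=(\rho a+p-1)F .
\]
For a subspace $U\subset L/pL$ we put $\cF(U):=\sum_{u\in U}\cF(u)$, and we write $U^\perp$ for its orthogonal complement.

\begin{prop}\label{prop:poisson}
For every subspace $U\subset L/pL$ we have
\begin{equation}\label{eq:poisson}
 \cF(U^\perp)=p^{2n-\dim U}\,\cF(U).
\end{equation}
\end{prop}

\begin{proof}
We first prove the analogous identity for the Siegel-Eisenstein series $E$ of large even weight $\kappa$. Define $\cE(u)$ in the same way as $\cF(u)$, with $E$ in place of $F$ and $p^{\kappa-n-\frac12}$ in place of $\alpha_p$. Thus $\cE(0)=(p^\kappa+p^{2n+1-\kappa}+p-1)E$.

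By definition $E=\sum_P\det(C_PZ+D_P)^{-\kappa}$, where $P$ runs over the Lagrangian subspaces of $V$ and the rows of $(C_P\ D_P)$ are a basis of $P\cap L$. The translate $E_\Lambda$ is the same series formed with bases of $P\cap\Lambda$. Therefore
\[
 E_\Lambda=\sum_P\,[P\cap\Lambda:P\cap L]^{\kappa}\det(C_PZ+D_P)^{-\kappa},
\]
where the index is understood as a ratio of covolumes.

Fix $P$, and let $\bar P$ be the image of $P\cap L$ in $L/pL$. It is isotropic of dimension $2n$, so $\bar P^\perp=\bar P$. Let $u\in L\setminus pL$ and $\Lambda\in\cN(u)$.
\begin{itemize}
\item Suppose that $u\bmod p$ is not in $\bar P$. If $x\in P\cap(L+\Z p^{-1}u)$, then $px\bmod p$ is a multiple of $u$ lying in $\bar P$, so $x\in L$. Hence $P\cap\Lambda=P\cap L\cap\Lambda=P\cap L_u$. This has index $p$ in $P\cap L$, because $u\bmod p$ is not in $\bar P^\perp$. So $[P\cap\Lambda:P\cap L]=p^{-1}$ for all $p$ lattices $\Lambda$.
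\item Suppose that $u\bmod p$ is in $\bar P$. We may take $u\in P\cap L$. Then $P\cap L\subset L_u\subset\Lambda$ and $P\cap(L+\Z p^{-1}u)=(P\cap L)+\Z p^{-1}u$. So $[P\cap\Lambda:P\cap L]$ is $p$ for $\Lambda=\Lambda(u)$, and $1$ for the other $p-1$ lattices.
\end{itemize}
Write $\mathbf 1_Y$ for the characteristic function of a set $Y$. For every $u\in L/pL$, including $u=0$, the factor multiplying $\det(C_PZ+D_P)^{-\kappa}$ in $\cE(u)$ is therefore
\[
 p^{1-\kappa}\left(1+p^{2n}\mathbf 1_{\{0\}}(u)\right)+\left(p^\kappa+p-1-p^{1-\kappa}\right)\mathbf 1_{\bar P}(u).
\]
Both $1+p^{2n}\mathbf 1_{\{0\}}$ and $\mathbf 1_{\bar P}$ satisfy \eqref{eq:poisson}. For the first function this follows from $\dim U^\perp=4n-\dim U$. For the second it follows from
\[
 \dim(U^\perp\cap\bar P)=4n-\dim(U+\bar P)=2n-\dim U+\dim(U\cap\bar P).
\]
Summing over $P$, we see that $\cE$ satisfies \eqref{eq:poisson}.

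We now pass to $F$. The identity just proved has the shape
\[
 \sum_\Lambda\beta_\Lambda(p^{\kappa-n-\frac12})\,E_\Lambda=0,
\]
where $\Lambda$ runs over $L$ and its neighbours and the Laurent polynomials $\beta_\Lambda$ do not depend on $\kappa$. We have to show that $\sum_\Lambda\beta_\Lambda(\alpha_p)F_\Lambda=0$. This is a cusp form, so it suffices to consider its Fourier coefficient at a positive definite rational matrix $T$.

Extending a basis of $\Lambda\cap(0\oplus\Q^{2n})$ to a symplectic basis of $\Lambda$, we can write
\[
 \Lambda=L\begin{pmatrix}\tp M^{-1}&0\\0&M\end{pmatrix}\begin{pmatrix}1&B\\0&1\end{pmatrix},
 \qquad M\in\GL_{2n}(\Z[p^{-1}]).
\]
The $T$-th coefficient of $F_\Lambda$ is then $|\det M|^{-k}e(TB)$ times the coefficient of $F$ at $T_\Lambda:=MT\,\tp M$. The same holds for $E_\Lambda$, with $\kappa$ in place of $k$. We may assume that some $T_\Lambda$ is half-integral, since otherwise all these coefficients vanish. Put
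\[
 Q_\Lambda(X):=|\det M|^{-n-\frac12}\,e(TB)\,\tilde F_p(T_\Lambda,X)
\]
if $T_\Lambda$ is half-integral, and $Q_\Lambda:=0$ if not.

We have $D_{T_\Lambda}=D_T$ and $f_{T_\Lambda}=|\det M|f_T$, and all $T_\Lambda$ are equivalent over $\Z_\ell$ for $\ell\ne p$. By Theorem~\ref{th:ikeda}, the $T$-th coefficients of $F_\Lambda$ and $E_\Lambda$ are thus $K\,Q_\Lambda(\alpha_p)$ and $K_\kappa\,Q_\Lambda(p^{\kappa-n-\frac12})$, with $K$ and $K_\kappa$ independent of $\Lambda$. Moreover $K_\kappa\ne0$ for large $\kappa$, because each $\tilde F_\ell$ has finitely many zeros and almost all of them are $1$. So the Laurent polynomial $\sum_\Lambda\beta_\Lambda Q_\Lambda$ has infinitely many zeros and vanishes identically. Evaluation at $\alpha_p$ completes the proof.
\end{proof}

\section{Relations among Fourier-Jacobi coefficients}\label{s:relations}

In this section we apply Proposition~\ref{prop:poisson} to the three subspaces
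\[
 U_1:=\mathrm{span}(\eta_2),\qquad U_2:=\mathrm{span}(\eta_1,\eta_2),\qquad U_3:=\mathrm{span}(\xi_1,\eta_1,\eta_2)
\]
of $L/pL$.

Let $m=|D_0|N^2$, where $D_0<0$ is a fundamental discriminant and $p\nmid N$. We choose integers $b,c$ with $m=4c-b^2$. For $\nu\ge0$ we put
\[
 S_\nu:=\begin{pmatrix}cp^{2\nu}&bp^\nu/2\\ bp^\nu/2&1\end{pmatrix},\qquad
 \chi:=\left(\frac{-m}{p}\right)=\left(\frac{D_0}{p}\right),\qquad
 \varepsilon:=\chi\,p^{\frac12-n}.
\]
Let $d\in\Sp_{2n}(\Q)$ send $\xi_1$ to $p^{-1}\xi_1$ and $\eta_1$ to $p\eta_1$, and fix the other basis vectors. Then $d$ normalizes $J$, and
\[
 Ld=\Lambda(\xi_1),\qquad Ld^{-1}=\Lambda(\eta_1).
\]
We bring all the indices $S_\nu$ back to $S_0$ by setting
\[
 R_\nu H:=\rho^\nu(H|d^\nu)^{S_0}=\rho^\nu H^{S_\nu}|d^\nu,\qquad
 \Phi_\nu:=R_\nu F\qquad(\nu\ge0).
\]
In addition we put $\Phi_{-1}:=\varepsilon\Phi_0$. From the definitions,
\begin{gather}
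 R_\nu(F|d)=\rho^{-1}\Phi_{\nu+1}\quad(\nu\ge0),\qquad
 R_\nu(F|d^{-1})=\rho\,\Phi_{\nu-1}\quad(\nu\ge1),\label{eq:shift}\\
 R_\nu(H|\gamma)=(R_\nu H)|d^{-\nu}\gamma d^\nu\qquad(\gamma\in J).\label{eq:conj}
\end{gather}
The element $d^\nu$ sends $\psi(\tau,z)e(S_\nu\omega)$ to $p^{-k\nu}\psi(\tau,z\diag(p^{-\nu},1))e(S_0\omega)$. Hence Lemma~\ref{lem:norm} gives
\begin{equation}\label{eq:norm}
 \langle\Phi_\nu,\Phi_\nu\rangle=C\,p^{-\nu(2k-2n-1)}\langle\phi_{mp^{2\nu}},\phi_{mp^{2\nu}}\rangle\qquad(\nu\ge0).
\end{equation}

\begin{lemma}\label{lem:orbit}
Let $u=\xi_1+w+i\eta_1+j\eta_2$ with $w\in W$ and $i,j\in\Z$. Every lattice in $\cN(u)$ is of the form $Ld\gamma$ with $\gamma\in J_\Z$. If $w=0$, we can take for $\gamma$ an integral translation of $\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:neighbours} with $u'=\eta_1$, it suffices to treat $\Lambda(u)$, since $i$ is arbitrary. The formulas
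\[
 \xi_1\gamma=u,\qquad \xi_2\gamma=\xi_2+j\eta_1,\qquad x\gamma=x+(x,w)\eta_1\quad(x\in W)
\]
define an element $\gamma\in J_\Z$, and $\Lambda(u)=\Lambda(\xi_1)\gamma=Ld\gamma$. For $w=0$ it is the translation of $\omega$ by $\smat ijj0$.
\end{proof}

\begin{lemma}\label{lem:three}
For $\nu\ge0$ we have
\begin{align*}
 \rho^{-1}R_\nu\cF(U_1)&=a\Phi_\nu,\\
 \rho^{-1}R_\nu\cF(U_2)&=a\Phi_\nu+(p-1)\Phi_{\nu-1},\\
 \rho^{-1}R_\nu\cF(U_3)&=a\Phi_\nu+(p-1)\left(\Phi_{\nu-1}+q^{-1}\Phi_{\nu+1}\right).
\end{align*}
\end{lemma}

\begin{proof}
We regard $S_\nu$ as the quadratic form
\[
 S_\nu(i\eta_1+j\eta_2)=cp^{2\nu}i^2+bp^\nu ij+j^2
\]
on $\Q\eta_1+\Q\eta_2$. For $x$ in this plane, $\sigma_x(t)$ is a translation of $\omega$ and multiplies $S_\nu$-parts by $e(tS_\nu(x))$.

The lines in $U_2$ are spanned by $u=\eta_2$ and by $u=\eta_1+j\eta_2$ with $0\le j<p$. For these $u$, the second description in \eqref{eq:neighbours} gives
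\begin{equation}\label{eq:line}
 R_\nu\cF(u)=R_\nu F_{\Lambda(u)}+\Phi_\nu\sum_{t=1}^{p-1}e\left(tS_\nu(u)/p\right).
\end{equation}
The sum over $t$ is $p-1$ if $p\mid S_\nu(u)$, and $-1$ otherwise. The form $F_{\Lambda(u)}$ is fixed by $\sigma_x(1)$ for all $x\in\Lambda(u)$. Hence
\begin{equation}\label{eq:vanish}
 R_\nu F_{\Lambda(u)}=0\quad\text{unless $S_\nu$ is integer-valued on $\Z p^{-1}u+\Z\eta_2$.}
\end{equation}

Since $S_\nu(\eta_2)=1$, we get $R_\nu\cF(\eta_2)=-\Phi_\nu$. As $\cF(U_1)=\cF(0)+(p-1)\cF(\eta_2)$, the first formula follows.

The second formula then amounts to
\[
 \sum_{j=0}^{p-1}R_\nu\cF(\eta_1+j\eta_2)=\rho\,\Phi_{\nu-1}.
\]
Suppose that $\nu\ge1$. Then $p$ divides $S_\nu(\eta_1+j\eta_2)$ only for $j=0$, so the sums over $t$ in \eqref{eq:line} add up to $0$. By \eqref{eq:vanish} and \eqref{eq:shift}, all that remains is $R_\nu F_{\Lambda(\eta_1)}=\rho\,\Phi_{\nu-1}$.

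Suppose that $\nu=0$. An integer-valued form in \eqref{eq:vanish} would have discriminant $-m/p^2$, which is impossible because $p\nmid N$. So all the terms $R_0F_{\Lambda(u)}$ vanish. The congruence $j^2+bj+c\equiv0\bmod p$ has $1+\chi$ solutions, also when $p=2$. The total is therefore $p\chi\Phi_0=\rho\,\Phi_{-1}$.

Finally, $U_3\setminus U_2$ has $(p-1)p^2$ elements, and each has $p$ lattices attached to it. By Lemma~\ref{lem:orbit} with $w=0$, each lattice contributes $R_\nu(F|d)=\rho^{-1}\Phi_{\nu+1}$. Since $\rho^2=p^3q$, this gives the third formula.
\end{proof}

\begin{prop}\label{prop:gram}
Let $\nu\ge0$.
\begin{enumerate}
\item For $\mu=\nu$ and for $\mu=\nu-1$ we have
\[
 \langle\Phi_{\nu+1}+\Phi_{\nu-1},\Phi_\mu\rangle=a\langle\Phi_\nu,\Phi_\mu\rangle.
\]
\item For every $\mu\ge0$ we have
\[
 \langle\Phi_{\nu+1}+q\Phi_{\nu-1},\Phi_\mu\rangle=\langle\Phi_\nu,\Phi_{\mu+1}+q\Phi_{\mu-1}\rangle.
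\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Proposition~\ref{prop:poisson} gives $\cF(U_1^\perp)-\cF(U_2^\perp)=pq\,\cF(U_1)-q\,\cF(U_2)$. So, by Lemma~\ref{lem:three},
\begin{equation}\label{eq:difference}
 \sum_{u\in U_1^\perp\setminus U_2^\perp}R_\nu\cF(u)=(p-1)q\rho\,(a\Phi_\nu-\Phi_{\nu-1}).
\end{equation}
There are $(p-1)p^{4n-2}$ vectors $u$ in this sum, and each is a multiple of a vector as in Lemma~\ref{lem:orbit}. The left side is thus a sum of $(p-1)p^{4n-1}=(p-1)q\rho^2$ terms $R_\nu(F|d\gamma)$ with $\gamma\in J_\Z$.

If $H$ is fixed by $J_\Z$, then \eqref{eq:conj}, unitarity and \eqref{eq:shift} give
\[
 \langle R_\nu(F|d\gamma),R_\nu H\rangle=\langle R_\nu(F|d),R_\nu H\rangle=\rho^{-1}\langle\Phi_{\nu+1},R_\nu H\rangle .
\]
Pairing \eqref{eq:difference} with $R_\nu H$, we obtain
\[
 \langle\Phi_{\nu+1},R_\nu H\rangle=\langle a\Phi_\nu-\Phi_{\nu-1},R_\nu H\rangle .
\]
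The choice $H=F$ proves the case $\mu=\nu$. For $\nu\ge1$, the choice $H=F_{\Lambda(\eta_1)}=F|d^{-1}$ proves the case $\mu=\nu-1$. For $\nu=0$ that case follows from $\Phi_{-1}=\varepsilon\Phi_0$.

(2) Call $H$ \emph{symmetric} if $\langle R_\nu H,R_\mu F\rangle=\langle R_\nu F,R_\mu H\rangle$ for all $\nu,\mu\ge0$. Real linear combinations of symmetric forms are symmetric. Since $a$ is real, Lemma~\ref{lem:three} shows that $\cF(U_1)$ is symmetric, and that (2) is equivalent to the symmetry of $\cF(U_3)$. By Proposition~\ref{prop:poisson} we may replace $\cF(U_3)$ by $\cF(U_3^\perp)$. Now $U_3^\perp$ is the image of $W+\Z\eta_2$ and contains $U_1$. So it is enough to show that $F_\Lambda$ is symmetric when $\Lambda\in\cN(u)$ and $u\in U_3^\perp\setminus U_1$. (For $n=1$ there is no such $u$.)

We may represent the line of $u$ by $u=w+j\eta_2$ with $w\in W$ primitive, and we choose $u'\in W$ with $(u,u')=1$. Replacing $u$ by some $u+tpu'$, we may assume by \eqref{eq:neighbours} that $\Lambda=\Lambda(u)$. Let $L'$ be the orthogonal complement of $u$ and $u'$ in $L$. Then
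\[
 L=\Z u\oplus\Z u'\oplus L',\qquad \Lambda=\Z p^{-1}u\oplus\Z pu'\oplus L'.
\]
Let $\gamma$ be the symplectic map which sends $u$ to $pu'$ and $u'$ to $-p^{-1}u$, and is the identity on $L'$. It interchanges $L$ and $\Lambda$. Since $\xi_1,\eta_1,\eta_2\in L'$, it lies in $J$ and commutes with $d$. By \eqref{eq:conj} and unitarity,
\[
 \langle R_\nu F_\Lambda,R_\mu F\rangle
 =\langle R_\nu(F_\Lambda|\gamma),R_\mu(F|\gamma)\rangle
 =\langle R_\nu F,R_\mu F_\Lambda\rangle .\qedhere
\]
\end{proof}

\section{Proof of main theorem}\label{s:proof}

We keep the notation of \S\ref{s:relations} and first compute one Euler factor.

\begin{lemma}\label{lem:euler}
Let $m=|D_0|N^2$ with $p\nmid N$. As formal power series in $t$,
\[
 \sum_{\nu\ge0}\frac{\langle\phi_{mp^{2\nu}},\phi_{mp^{2\nu}}\rangle}{p^{\nu(2k-2n-1)}}\,t^\nu
 =\langle\phi_m,\phi_m\rangle\,Z_p(t),
\]
where
\[
 Z_p(t):=\frac{(1+t)(1+q\varepsilon^2t)-(1+q)a\varepsilon t}{(1-qt)(1-\alpha_p^2t)(1-\alpha_p^{-2}t)}.
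\]
\end{lemma}

\begin{proof}
Put $x_\nu:=\langle\Phi_\nu,\Phi_\nu\rangle$ and $y_\nu:=\langle\Phi_\nu,\Phi_{\nu-1}\rangle$, so that $x_{-1}=\varepsilon^2x_0$ and $y_0=\varepsilon x_0$. Proposition~\ref{prop:gram}(1) with $\mu=\nu$ reads $y_{\nu+1}+\overline{y_\nu}=ax_\nu$. By induction all $y_\nu$ are real, and
\begin{equation}\label{eq:rec1}
 y_{\nu+1}+y_\nu=ax_\nu\qquad(\nu\ge0).
\end{equation}
Put $\Delta_\nu:=x_\nu-\langle\Phi_{\nu+1},\Phi_{\nu-1}\rangle$. Part (1) with $\mu=\nu-1$ gives $\Delta_\nu=x_\nu+x_{\nu-1}-ay_\nu$. Part (2) for the pair $(\nu+1,\nu)$ gives $\Delta_{\nu+1}=q\Delta_\nu$. Hence
\begin{equation}\label{eq:rec2}
 x_\nu+x_{\nu-1}-ay_\nu=q^\nu(1-a\varepsilon+\varepsilon^2)x_0\qquad(\nu\ge0).
\end{equation}
For $x(t):=\sum_{\nu\ge0}x_\nu t^\nu$ and $y(t):=\sum_{\nu\ge0}y_\nu t^\nu$, the relations \eqref{eq:rec1} and \eqref{eq:rec2} become
\begin{align*}
 (1+t)\,y(t)&=\varepsilon x_0+at\,x(t),\\
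 (1+t)\,x(t)+\varepsilon^2x_0-a\,y(t)&=\frac{1-a\varepsilon+\varepsilon^2}{1-qt}\,x_0 .
\end{align*}
Eliminating $y(t)$, we obtain
\[
 \left((1+t)^2-a^2t\right)x(t)=\frac{(1+t)(1+q\varepsilon^2t)-(1+q)a\varepsilon t}{1-qt}\,x_0 .
\]
Since $(1+t)^2-a^2t=(1-\alpha_p^2t)(1-\alpha_p^{-2}t)$, the lemma follows from \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The function $|G(\tau')|^2\det(\im\tau')^{k-\frac12}$ is bounded. Computing $\phi_m$ by an integral along $\im\omega_1=v^{-1}[y_1]+m^{-1}$, we get $\langle\phi_m,\phi_m\rangle=O(m^{k-\frac12})$. So the Dirichlet series converges absolutely for large $\mathrm{Re}(s)$.

Each $m>0$ with $-m\equiv0,1\bmod4$ is uniquely of the form $|D_0|N^2$. The factor $Z_p$ in Lemma~\ref{lem:euler} depends on $m$ only through $D_0$. Applying the lemma to one prime after another, we obtain for each $D_0$
\begin{equation}\label{eq:product}
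 \sum_{N\ge1}\frac{\langle\phi_{|D_0|N^2},\phi_{|D_0|N^2}\rangle}{N^{2s+2k-2n-1}}
 =\langle\phi_{|D_0|},\phi_{|D_0|}\rangle\prod_pZ_p(p^{-2s}).
\end{equation}
We have $q\varepsilon^2=\chi^2p^{-1}$ and $a\varepsilon=\chi\,p^{-k+1}a_f(p)$, with $\chi=\left(\frac{D_0}{p}\right)$. Therefore
\begin{align*}
 Z_p(t)&=\frac{1-t^2}{(1-p^{2n-2}t)(1-t)(1-\alpha_p^2t)(1-\alpha_p^{-2}t)}\\
 &\qquad\times\left\{1+\chi^2p^{-1}t-\frac{\chi\,(1+p^{2n-2})\,p^{-k+1}a_f(p)}{1+t^{-1}}\right\}.
\end{align*}
At $t=p^{-2s}$ the first factor is the Euler factor of $\zeta(2s-2n+2)\zeta(4s)^{-1}L(2s,f,Ad)$. The second factor is $1$ if $p\mid D_0$, and otherwise it is the expression in braces in Theorem~\ref{th:main}. Dividing \eqref{eq:product} by $|D_0|^{s+k-n-\frac12}$ and summing over $D_0$ gives the theorem.
\end{proof}

\end{document}
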